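\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ICG}{\mathrm{ICG}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ii}{\mathrm i}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{dok}{\par\noindent\textbf{Proof. }}{\hfill$\square$\par\bigskip}

\title{\bf Perfect quantum communication distance of vertex-transitive networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we determine how far a symmetric quantum spin network
can send a state with unit fidelity. A network of $n$ qubits is given
by a Hermitian matrix $A$, and it has {\it perfect state transfer}
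(PST) from $a$ to $b$ if $|\exp(\ii A\tau)_{ba}|=1$ for some $\tau>0$.
Let $\delta$ be the distance between $a$ and $b$. We show that if $A$
is real and vertex-transitive, or merely walk-regular, then $2^\delta$
divides $n$. This applies to all Cayley graphs, with arbitrary real
weights on the generators. As a consequence, a vertex-transitive graph
having PST at distance $\delta$ has at least $\delta2^{\delta-1}$
edges, and the hypercube is the only one with that many. This solves
Godsil's minimum size problem for vertex-transitive graphs. For
vertex-transitive networks with complex couplings we prove that
$\delta$ is at most the number of prime factors of $n$, counted with
multiplicity. Both bounds on $\delta$ are best possible for every $n$.
We also calculate the largest distance for every finite abelian group,
and characterize the circulant graphs that have PST for some circulant
weighting. With real weights their distance never exceeds two, which
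answers a question of Ba\v si\'c. We conclude by showing that real
networks with two vertex orbits, up to switching of signs, can have PST
at distance greater than $\sqrt{n/2}$.
\end{abstract}

\begin{description}
\item[] {\it AMS Subj. Class.}: 05C12, 05C25, 05C50, 81P45
\item[] {\it Keywords:} Perfect state transfer; Quantum spin networks;
Vertex-transitive graphs; Walk-regular graphs; Circulant graphs;
Hypercubes.
\end{description}

\section{Introduction}

A network of permanently coupled qubits can carry a quantum state
between two of its sites without outside control. For couplings of XY
type the number of excitations is conserved. A single excitation in a
network of $n$ qubits then evolves by the operator $F(t)=\exp(\ii At)$,
where $A$ is the $n\times n$ matrix of couplings and local fields
\cite{CDEL}. If an excitation placed at $a$ is found with certainty at
another site $b$ at some later time, we speak of {\it perfect state
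transfer} (PST). Following \cite{basic}, we call the graph distance
$\delta$ between $a$ and $b$ the {\it perfect quantum communication
distance} (PQCD). One would like $\delta$ to be large and the network
to be small.

Christandl et al.\ \cite{CDEL,CDDEKL} showed that with identical
couplings the hypercubes reach $\delta=\log_2n$, and the Cartesian
powers of the path on three vertices reach $\delta=2\log_3n$. Godsil
\cite{periodic} asked for the least number of edges in a graph having
PST at a given distance, and Severini \cite{severini} asked for the
least number of vertices. Coutinho \cite{size} proved that the number
of edges is at least of order $\delta^3$. Kay \cite{kay} constructed
graphs with about $2^{0.61\delta}$ vertices, thereby passing
$2\log_3n$. The problem is surveyed in \cite{CG}, and families of
polynomial size for the weaker notion of Laplacian peak state transfer
are given in \cite{OH}.

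Much of the search for PST has taken place among networks in which all
qubits look alike. These include circulant graphs \cite{SSS,basic},
Cayley graphs with or without weights \cite{AG,CFT}, and graphs in
association schemes \cite{CGGV}. Godsil \cite{periodic,survey} showed
that a vertex-transitive graph having PST has even order. Ba\v si\'c
\cite{basic} characterized the circulant graphs having PST and found
that their PQCD is one or two. He closed his paper by recalling the
problem of exceeding $2\log_3n$, and by asking whether weights can
increase the distance in circulant graphs. Weighted circulants were
then studied in \cite{basicw}. As far as we know, no restriction
stronger than Coutinho's cubic bound has been available for the size
of a general vertex-transitive graph with PQCD $\delta$.

In this paper we settle the distance problem for all such networks. We
show that $2^\delta\mid n$ for every real walk-regular network having
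PST at distance $\delta$ (Theorem \ref{thm:real}). For a
vertex-transitive network with complex couplings, $\delta$ is at most
the number of prime factors of $n$, counted with multiplicity (Theorem
\ref{thm:complex}). These are the exact maxima for every $n$ (Theorem
\ref{thm:main}). Thus no choice of group, generators or weights does
better than $\log_2 n$. Among vertex-transitive simple graphs, the
hypercube is the unique solution of Godsil's problem (Theorem
\ref{thm:edges}). Next we characterize the circulant graphs which can
be weighted so as to have PST, and find the maximal PQCD over each
abelian group (Theorems \ref{thm:circ} and \ref{thm:abelian}). The
answer to Ba\v si\'c's question on weights is negative for real
couplings and positive for complex ones. Finally, we show that the
logarithmic bound fails for weighted networks with two orbits (Theorem
\ref{thm:two}).

The upper bounds come from one observation. When the eigenvalue
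multiplicities are arranged as the coefficients of a polynomial, PST at
distance $\delta$ forces a zero of order at least $\delta$ at a root of
unity. Since multiplicities are integers, this is a divisibility
condition.

\section{Symmetric networks}

A {\it network} of order $n$ is a Hermitian matrix $A$ whose rows and
columns are indexed by a set of $n$ vertices. Distinct vertices $a,b$
are adjacent if $A_{ab}\neq0$, and $\dist$ denotes distance in the
resulting graph. Networks are assumed to be connected unless stated
otherwise. A network is {\it real} if $A$ is real. Its entries may have
either sign and its diagonal need not vanish. A simple graph is
identified with its adjacency matrix. For every polynomial $f$ we have
\begin{equation}\label{eq:local}
f(A)_{ab}=0\qquad\mbox{if}\quad \deg f<\dist(a,b).
\end{equation}
We write $e_a$ for the standard basis vectors and
$A=\sum_\lambda\lambda E_\lambda$ for the spectral decomposition. Each
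projection $E_\lambda$ is a polynomial in $A$, and its trace is the
multiplicity $m_\lambda$.

A unitary matrix $M$ is {\it monomial} if there is a permutation
$\sigma$ of the vertices such that $Me_a\in\C e_{\sigma a}$ for all
$a$. A {\it symmetry} of a network is a monomial matrix commuting with
$A$. So a symmetry permutes the qubits and may also rotate their phases
(switch their signs, if it is real). Its permutation preserves
distances. The {\it orbits} of the network are the orbits of the group
of all these permutations. We call a network {\it homogeneous} if it
has one orbit. Every vertex-transitive weighted graph is homogeneous.

A network is {\it walk-regular} if every power of $A$ has constant
diagonal. In that case
\begin{equation}\label{eq:wr}
(E_\lambda)_{aa}=\frac{m_\lambda}n
\end{equation}
for all $a$ and $\lambda$. Homogeneous networks are walk-regular. So
are distance-regular graphs and, more generally, all Hermitian matrices
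in the Bose--Mesner algebra of an association scheme.

The {\it Cartesian product} of networks $A$ and $B$ is
$A\otimes I+I\otimes B$. Its evolution operator is the tensor product
of those of the factors, and distances in it are sums of distances in
the factors.

For a prime $p$, let $S_p(n)$ be the exponent of $p$ in $n$, and put
$\Omega(n)=\sum_pS_p(n)$. Let $\omega_m=\exp(2\pi\ii/m)$ and let
$\Phi_m$ be the $m$-th cyclotomic polynomial. For $m>1$ we have
$\Phi_m(1)=p$ if $m$ is a power of the prime $p$, and $\Phi_m(1)=1$
otherwise.

If $D$ is a set of divisors of $n$ smaller than $n$, then $\ICG_n(D)$
is the circulant graph on $\Z_n$ with symbol
$\{s:\gcd(s,n)\in D\}$. Its eigenvalues are integers \cite{so}.

\section{Perfect state transfer}

A network has PST from $a$ to $b\neq a$ at time $\tau>0$ if
$F(\tau)e_a=\gamma e_b$ for some $\gamma$ with $|\gamma|=1$. Denote by
$\Lambda_a$ the set of eigenvalues $\lambda$ with $E_\lambda e_a\neq0$.
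We begin with a standard fact (see \cite{survey,kay}).

\begin{lem}\label{lem:parity}
Let a real network have PST from $a$ to $b$ at time $\tau$, and let
$\lambda_0=\max\Lambda_a$. Then there is $\varepsilon\in\{1,-1\}$ such
that for every $\lambda\in\Lambda_a$ the number
$h_\lambda=\tau(\lambda_0-\lambda)/\pi$ is a nonnegative integer and
$$
E_\lambda e_b=\varepsilon(-1)^{h_\lambda}E_\lambda e_a .
$$
Moreover, $\Lambda_b=\Lambda_a$.
\end{lem}

\begin{dok}
Applying $E_\lambda$ to $F(\tau)e_a=\gamma e_b$ gives
$E_\lambda e_b=\gamma^{-1}\exp(\ii\tau\lambda)E_\lambda e_a$, so
$\Lambda_b=\Lambda_a$. The vectors $E_\lambda e_a$ and $E_\lambda e_b$
are real. Hence $\gamma^{-1}\exp(\ii\tau\lambda)=\pm1$ for
$\lambda\in\Lambda_a$. We take for $\varepsilon$ the value at
$\lambda_0$.
\end{dok}

We will use the following weighted path in two constructions.

\begin{thm}{\bf\cite{CDEL}}\label{thm:chain}
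Consider the path with vertices $0,1,\ldots,L$ in which the edge
$\{j-1,j\}$ has weight $\sqrt{j(L+1-j)}$. Then
$F(\pi/2)e_j=\ii^Le_{L-j}$ for all $j$.
\end{thm}

The next lemma translates vanishing power sums into a multiple zero of
a polynomial. This device is classical in the Prouhet--Tarry--Escott
problem \cite{BI}.

\begin{lem}\label{lem:zero}
Let $m>1$ be a power of a prime $p$, and let
$P(x)=\sum_hc_hx^h\in\Z[x]$. Suppose that
$\sum_hc_h\omega_m^hf(h)=0$ for every polynomial $f$ of degree less
than $\delta$. Then $\Phi_m^\delta$ divides $P$ in $\Z[x]$, and
$p^\delta\mid P(1)$.
\end{lem}

\begin{dok}
Taking $f(h)=h(h-1)\cdots(h-j+1)$ we get $P^{(j)}(\omega_m)=0$ for
$0\leq j<\delta$. Since $\Phi_m$ is the minimal polynomial of
$\omega_m$, we have $P=\Phi_m^\delta R$ with $R\in{\mathbb Q}[x]$. As
$\Phi_m$ is monic, $R\in\Z[x]$. Therefore $P(1)=p^\delta R(1)$ is
divisible by $p^\delta$.
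\end{dok}

\section{Symmetric networks having PST}

\subsection{Spectrum and order of networks having PST}

We first treat real couplings. Relation (\ref{eq:local}) was combined
with Lemma \ref{lem:parity} by Coutinho \cite{extremal} in the case
$|\Lambda_a|=\delta+1$, and Kay \cite{kay} counted powers of two in
that case to restrict the transfer time. Here we make no assumption on
the number of eigenvalues.

\begin{prop}\label{prop:denominator}
Let a real network have PST from $a$ to $b$ at distance $\delta$. Let
$N$ be a positive integer such that $N(E_\lambda)_{aa}\in\Z$ for all
$\lambda$. Then $(1+x)^\delta$ divides
\begin{equation}\label{eq:P}
P(x)=\sum_{\lambda\in\Lambda_a}N(E_\lambda)_{aa}\,x^{h_\lambda},
\end{equation}
and $2^\delta\mid N$.
\end{prop}

\begin{dok}
Let $\deg f<\delta$ and $H=\tau(\lambda_0I-A)/\pi$. By
(\ref{eq:local}) and Lemma \ref{lem:parity},
$$
0=f(H)_{ab}=\sum_{\lambda\in\Lambda_a}f(h_\lambda)(E_\lambda)_{ab}
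=\varepsilon\sum_{\lambda\in\Lambda_a}(-1)^{h_\lambda}f(h_\lambda)(E_\lambda)_{aa}.
$$
Thus Lemma \ref{lem:zero} applies to $P$ with $m=2$. Finally, $P(1)=N$
because $\sum_\lambda E_\lambda=I$.
\end{dok}

\begin{thm}\label{thm:real}
If a real walk-regular network of order $n$ has PST at distance
$\delta$, then $2^\delta\mid n$.
\end{thm}

\begin{dok}
By (\ref{eq:wr}) we may take $N=n$ in Proposition
\ref{prop:denominator}.
\end{dok}

Lemma \ref{lem:parity} is false for complex couplings, since a state
may then visit many vertices before it returns. We replace it by a
statement about evolutions that permute all the qubits, such as the
mirror inversions of \cite{ACDE}. It requires no symmetry or
regularity.

\begin{thm}\label{thm:perm}
Let $A$ be a network of order $n$. Suppose that $F(\tau)$ is monomial
for some $\tau>0$, and that the order of its permutation $z$ is a power
of a prime $p$. Then $\dist(c,zc)\leq S_p(n)$ for some vertex $c$.
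\end{thm}

\begin{dok}
Let $m$ be the order of $z$. We may assume $m>1$. The matrix
$F(m\tau)=F(\tau)^m$ is diagonal and commutes with $A$, so its entries
at adjacent vertices are equal. By connectivity it is a scalar matrix.
Let $\lambda_*$ be the least eigenvalue of $A$. It follows that
$$
H=\frac{m\tau}{2\pi}(A-\lambda_*I)
$$
has nonnegative integer eigenvalues. Let $c_h$ be the multiplicity of
$h$ as an eigenvalue of $H$. On the corresponding eigenspace $F(\tau)$
acts as $\exp(\ii\tau\lambda_*)\,\omega_m^h$.

Put $\delta=\min_c\dist(c,zc)$ and write $F(\tau)e_c=\gamma_ce_{zc}$.
If $\deg f<\delta$, then by (\ref{eq:local})
$$
\exp(\ii\tau\lambda_*)\sum_hc_h\omega_m^hf(h)
=\tr\big(f(H)F(\tau)\big)=\sum_c\gamma_cf(H)_{c,zc}=0 .
$$
Lemma \ref{lem:zero} now gives $p^\delta\mid\sum_hc_h=n$.
\end{dok}

For instance, place $n$ qubits on a ring and allow arbitrary couplings
between qubits at most $R$ steps apart. If the evolution exchanges
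every qubit with the opposite one, then $R\geq n/(2S_2(n))$.

\begin{thm}\label{thm:complex}
If a homogeneous network of order $n$ has PST at distance $\delta$,
then $\delta\leq\Omega(n)$.
\end{thm}

\begin{dok}
Let $F(\tau)e_a=\gamma e_b$. Every symmetry commutes with $F(\tau)$.
If $\sigma$ is its permutation, we obtain
$F(\tau)e_{\sigma a}\in\C e_{\sigma b}$. By homogeneity $F(\tau)$ is
monomial, and its permutation $z$ commutes with every such $\sigma$.

Let $y$ be a power of $z$. Then
$\dist(\sigma c,y\sigma c)=\dist(\sigma c,\sigma yc)=\dist(c,yc)$, so
the number $\ell(y)=\dist(c,yc)$ does not depend on $c$. The triangle
inequality gives $\ell(yy')\leq\ell(y)+\ell(y')$ for powers $y,y'$ of
$z$.

Write $z=\prod_pz_p$, where $z_p=z^{j_p}$ has order a power of $p$ and
$j_p\geq1$. The matrix $F(j_p\tau)$ is monomial with permutation $z_p$,
so $\ell(z_p)\leq S_p(n)$ by Theorem \ref{thm:perm}. We conclude that
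$$
\delta=\ell(z)\leq\sum_p\ell(z_p)\leq\Omega(n).
$$
\end{dok}

\subsection{Size of simple graphs having PST}

The hypercube $Q_\delta$ has PST at distance $\delta$ at time $\pi/2$.
It has $2^\delta$ vertices and $\delta2^{\delta-1}$ edges. To recognize
it we use the following result of Mulder.

\begin{thm}{\bf\cite{mulder}}\label{thm:mulder}
Let $G$ be a connected $k$-regular graph on $2^k$ vertices in which any
two distinct vertices have either $0$ or $2$ common neighbors. Then
$G\cong Q_k$.
\end{thm}

The inequality $k\geq\delta$ below also follows from known results on
the separation of eigenvalues (see \cite[Section 2.1]{CG}). We prove it
directly because we need the case of equality.

\begin{thm}\label{thm:edges}
Let $G$ be a walk-regular simple graph of degree $k$ having PST at
distance $\delta$. Then $k\geq\delta$, and $G$ has at least $2^\delta$
vertices and at least $\delta2^{\delta-1}$ edges. If $G$ is
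vertex-transitive and has exactly $\delta2^{\delta-1}$ edges, then
$G\cong Q_\delta$.
\end{thm}

\begin{dok}
We use the notation of Lemma \ref{lem:parity}. By (\ref{eq:wr}) every
eigenvalue lies in $\Lambda_a$. Hence $\lambda_0=k$, and
$\varepsilon=1$ because all entries of $E_k$ are equal to $1/n$. The
polynomial (\ref{eq:P}) with $N=n$ is
$P(x)=\sum m_\lambda x^{h_\lambda}$.

Since $P(-1)=0$, some $h_\lambda$ is odd, so the greatest common
divisor of the $h_\lambda$ is odd. Dividing $\tau$ by it preserves the
parity of each $h_\lambda$ and therefore gives another time of PST from
$a$ to $b$. So we may assume that this divisor is $1$. Put
$g=\pi/\tau$, so that $\lambda=k-gh_\lambda$. From $\tr A=0$ we get
$nk=g\sum m_\lambda h_\lambda$, and $g$ is rational. The eigenvalues
are then rational algebraic integers. Thus all $gh_\lambda$ are
integers, and so is $g$.

Suppose that $g$ is odd. Let $\phi_0$ and $\phi_1$ be the products of
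the factors $x-\lambda$ over the eigenvalues with $h_\lambda$ even and
odd, respectively. By Lemma \ref{lem:parity},
$$
\phi_0(A)(e_a+e_b)=0,\qquad\phi_1(A)(e_a-e_b)=0 .
$$
Modulo $2$ these polynomials are powers of $x-k$ and $x-k-1$, so they
are coprime. But modulo $2$ both annihilate the nonzero vector
$e_a+e_b$, which is a contradiction. Hence $g\geq2$.

The least eigenvalue is $k-g\deg P$, and it is at least $-k$.
Proposition \ref{prop:denominator} gives $\deg P\geq\delta$, so
\begin{equation}\label{eq:degree}
2k\geq g\deg P\geq2\delta .
\end{equation}
By Theorem \ref{thm:real} we have $n\geq2^\delta$, and so the number of
edges is $nk/2\geq\delta2^{\delta-1}$.

\smallskip

Now let $G$ be vertex-transitive with exactly this many edges. Then
$n=2^\delta$ and $k=\delta$. The case $\delta=1$ is trivial, so let
$\delta\geq2$. By (\ref{eq:degree}) we have $g=2$ and $\deg P=\delta$.
Thus the eigenvalues of $G$ are among the numbers $\delta-2h$,
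$0\leq h\leq\delta$, which are the eigenvalues of $Q_\delta$.

Let $K_j$ be the polynomial of degree $j$ which maps the adjacency
matrix of $Q_\delta$ to its distance-$j$ matrix. In particular
$K_2(x)=(x^2-\delta)/2$. At $x=\delta-2h$ we have
$$
K_\delta(x)=(-1)^h,\qquad K_j(x)=K_{\delta-j}(x)K_\delta(x),\qquad
\sum_{j=0}^\delta K_j(x)=\left\{\begin{array}{rl}
2^\delta,&h=0\\0,&h>0.\end{array}\right.
$$
Consequently $K_\delta(A)e_a=e_b$ and
$K_j(A)e_a=K_{\delta-j}(A)e_b$. By (\ref{eq:local}), the last vector is
supported on vertices within distance $j$ of $a$ and within distance
$\delta-j$ of $b$. Such vertices have distance exactly $j$ from $a$.
Furthermore, $\sum_jK_j(A)e_a=nE_ke_a$ is the all-ones vector. So
$K_j(A)e_a$ is the characteristic vector of the set of vertices at
distance $j$ from $a$.

For $j=2$ this says that $(A^2)_{ca}\in\{0,2\}$ for all $c\neq a$. By
transitivity the same holds for every vertex $a$, and Theorem
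\ref{thm:mulder} completes the proof.
\end{dok}

Proposition \ref{prop:denominator} also covers edge-transitive graphs,
which need not be regular. It shows that neither kind of transitivity
is compatible with passing the distance $2\log_3n$.

\begin{cor}
If an edge-transitive simple graph of order $n$ has PST at distance
$\delta$, then $n>2^{\delta-1}$ and $\delta\leq2\log_3n$.
\end{cor}

\begin{dok}
By Theorem \ref{thm:real} we may assume that the graph is not
vertex-transitive. Then it is bipartite, and its two color classes are
the orbits of its automorphism group. Let $V_1$ be the class of the
input vertex $a$. An eigenvector for $\lambda\neq0$ has half of its
squared norm on $V_1$, so $2|V_1|(E_\lambda)_{aa}=m_\lambda$. If $0$ is
an eigenvalue, then $2|V_1|(E_0)_{aa}$ is an integer too, because
$\sum_\lambda(E_\lambda)_{aa}=1$. Proposition \ref{prop:denominator}
gives $2^{\delta-1}\mid|V_1|$.

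Hence $n\geq2^{\delta-1}+1$. If $\delta\geq3$ the graph is not a star,
and $n\geq2^{\delta-1}+2$. These inequalities give $n\geq3^{\delta/2}$
for $\delta\leq4$, while for $\delta\geq5$ already
$2^{\delta-1}>3^{\delta/2}$.
\end{dok}

\subsection{Weighted circulant graphs and the maximal distance}

Let $\Gamma$ be an abelian group of order $n$, and let $T_s$ be the
translation $e_c\mapsto e_{c+s}$. A {\it Cayley network} on $\Gamma$ is
a matrix
$$
A=\sum_{s\in\Gamma}w(s)T_s,\qquad w(-s)=\overline{w(s)} .
$$
Its {\it symbol} is $S=\{s\neq0:w(s)\neq0\}$. Its eigenvalues are
$\lambda_\chi=\sum_sw(s)\chi(s)$, where $\chi$ runs over the characters
of $\Gamma$. There is PST from $0$ to $z\neq0$ at time $\tau$ if and
only if $F(\tau)=\gamma T_z$ for some $\gamma$. Multiplying $A$ by a
positive number and adding a real scalar matrix do not change $S$.
After these operations we may take $\tau=2\pi$ and $\gamma=1$, and the
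condition for PST becomes
\begin{equation}\label{eq:normal}
\exp(2\pi\ii\lambda_\chi)=\chi(z)\qquad\mbox{for all }\chi .
\end{equation}
If $A$ is real, then $F(\tau)$ is symmetric and so $2z=0$. Connectivity
is not needed in the next lemma or in Theorem \ref{thm:circ}.

Let $\Gamma_p$ be the Sylow $p$-subgroup of $\Gamma$, and let $z_p$ be
the component of $z$ in it. The first part of the lemma is the usual
Galois argument for integral Cayley graphs \cite{BM,so}. For unweighted
graphs, a reduction to $\Gamma_2$ was given in \cite{AG}.

\begin{lem}\label{lem:symbol}
Suppose that (\ref{eq:normal}) holds.
\begin{itemize}
\item[{\bf 1.}] If $s\in S$ and $j$ is coprime to the order of $s$,
then $js\in S$.
\item[{\bf 2.}] For every prime $p$, the element $z_p$ lies in the
subgroup generated by $S\cap\Gamma_p$.
\end{itemize}
\end{lem}

\begin{dok}
{\bf 1.} All $\lambda_\chi$ are rational by (\ref{eq:normal}), and
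$w(s)=\frac1n\sum_\chi\lambda_\chi\overline{\chi(s)}$. Hence $w(js)$ is
a Galois conjugate of $w(s)$.

{\bf 2.} Write $\Gamma=\Gamma_p\times\Gamma'$. Let $\psi$ be a
character of $\Gamma$ which is trivial on $\Gamma'$ and on
$S\cap\Gamma_p$. It suffices to show that $\psi(z_p)=1$. Let $\eta$ run
over the $|\Gamma'|$ characters which are trivial on $\Gamma_p$. Then
$$
\sum_\eta(\lambda_{\psi\eta}-\lambda_\eta)
=|\Gamma'|\sum_{s\in\Gamma_p}w(s)(\psi(s)-1)=0 .
$$
By (\ref{eq:normal}) this implies $\psi(z)^{|\Gamma'|}=1$. But the
order of $\psi(z)=\psi(z_p)$ is a power of $p$, and $p\nmid|\Gamma'|$.
\end{dok}

Now we can characterize the circulant graphs that can be weighted so as
to have PST.

\begin{thm}\label{thm:circ}
Let $G$ be a circulant graph on $\Z_n$ and let $z\in\Z_n$ have order
$m>1$.
\begin{itemize}
\item[{\bf i)}] $G$ underlies a Cayley network on $\Z_n$ having PST
from $0$ to $z$ if and only if $G=\ICG_n(D)$ for some $D$ and
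$m\mid\prod_{d\in D}\Phi_{n/d}(1)$.
\item[{\bf ii)}] $G$ underlies such a network with real weights if and
only if $m=2$, $G=\ICG_n(D)$ for some $D$, and $n/d$ is a power of two
for some $d\in D$.
\end{itemize}
\end{thm}

\begin{dok}
By Lemma \ref{lem:symbol} we may assume that $G=\ICG_n(D)$. Let $S$ be
its symbol and put
$$
\Psi(x)=\prod_{s\in S}(x-\omega_n^s)=\prod_{d\in D}\Phi_{n/d}(x).
$$
The formula $h_j=m\sum_sw(s)\omega_n^{js}$ is a bijection between
Cayley networks on $\Z_n$ and real sequences $(h_j)$ of period $n$.
Real networks correspond to sequences with $h_{-j}=h_j$. The function
$w$ vanishes outside $S\cup\{0\}$ if and only if $(h_j)$ satisfies the
linear recurrence with characteristic polynomial $(x-1)\Psi(x)$. Write
$z=cn/m$ with $\gcd(c,m)=1$. Then (\ref{eq:normal}) says that
\begin{equation}\label{eq:congruence}
h_j\in\Z\quad\mbox{and}\quad h_j\equiv cj\pmod m\qquad\mbox{for all }j.
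\end{equation}

\noindent($\Rightarrow$:) The differences $h_{j+1}-h_j$ are all
congruent to $c$ modulo $m$, and they satisfy the recurrence with
characteristic polynomial $\Psi$. Hence $m\mid c\Psi(1)$, and so
$m\mid\Psi(1)$. In the real case $m=2$, and $\Psi(1)$ is even only if
some $n/d$ is a power of two.

\smallskip

\noindent($\Leftarrow$:) It is enough to find a network satisfying
(\ref{eq:congruence}) whose symbol is contained in $S$. Indeed, adding
a large integer multiple of the adjacency matrix of $G$ preserves
(\ref{eq:normal}) and makes the symbol equal to $S$.

For {\bf i)}, put $h_j=cj$ for $0\leq j\leq\deg\Psi$ and continue by
the recurrence. Since $(x-1)\Psi(x)$ is a monic divisor of $x^n-1$ in
$\Z[x]$, we obtain an integer sequence of period $n$. Since
$m\mid\Psi(1)$, the sequence $(cj)$ satisfies the same recurrence
modulo $m$. Thus (\ref{eq:congruence}) holds.

For {\bf ii)}, let $n/d=2^k$ with $d\in D$. If $k=1$ take
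$h_j=(1-(-1)^j)/2$, and if $k=2$ take $h_j=1+\cos(\pi j/2)$. If
$k\geq3$ take
$$
h_j=\left\{\begin{array}{rl}
0,&j\mbox{ even}\\
\mathrm{sgn}\cos(2\pi j/2^k),&j\mbox{ odd.}
\end{array}\right.
$$
In each case $h_{-j}=h_j$, $h_j\equiv j\pmod2$, and
$h_j+h_{j+2^{k-1}}$ does not depend on $j$. The last property is the
recurrence with characteristic polynomial $(x-1)\Phi_{2^k}(x)$, which
divides $(x-1)\Psi(x)$.
\end{dok}

In the next two theorems, a maximum equal to zero means that no network
of the given kind has PST.

\begin{thm}\label{thm:abelian}
Let $\Gamma=\Z_{p_1^{\alpha_1}}\times\cdots\times\Z_{p_l^{\alpha_l}}$,
where the primes $p_i$ need not be distinct and $\alpha_i\geq1$. The
maximal PQCD of a Cayley network on $\Gamma$, and of a real Cayley
network on $\Gamma$, is respectively
$$
\sum_{i=1}^l\min(\alpha_i,2)\qquad\mbox{and}\qquad
\sum_{i:\,p_i=2}\min(\alpha_i,2).
$$
\end{thm}

\begin{dok}
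Suppose that (\ref{eq:normal}) holds and fix a prime $p$. Let $H$ be
the subgroup generated by $S\cap\Gamma_p$. Let $r_1$ and $r_2$ be the
dimensions of $H/pH$ and $pH/p^2H$ over $\F_p$. The number
$p^{r_1+r_2}=|H/p^2H|$ is also the number of solutions of $p^2s=0$ in
$H$, which is at most the number of solutions in $\Gamma$. Hence
$$
r_1+r_2\leq\sum_{i:\,p_i=p}\min(\alpha_i,2).
$$
Choose $s_1,\ldots,s_{r_1}\in S\cap\Gamma_p$ which give a basis of
$H/pH$. They generate $H$. The elements $ps_i$ then span $pH/p^2H$, so
after reordering we may assume that $ps_1,\ldots,ps_{r_2}$ generate
$pH$. By Lemma \ref{lem:symbol} we have $z_p\in H$, and we can write
$$
z_p=\sum_{i=1}^{r_1}c_is_i,\qquad 0\leq c_i<p\quad\mbox{for }i>r_2 .
$$
If $p\nmid c_i$, then $c_is_i\in S$ by the same lemma. If $p\mid c_i$,
then $c_is_i=(c_i-1)s_i+s_i$ is a sum of two elements of $S$, and for
$i>r_2$ it is zero. So $\dist(0,z_p)\leq2r_2+(r_1-r_2)=r_1+r_2$.
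Summing over $p$ gives the first upper bound. The second follows since
$z=z_2$ in the real case.

Conversely, the graph $\ICG_{p^\alpha}(\{1\})$ is connected, and an
element $z$ of order $p$ has distance $\min(\alpha,2)$ from $0$ in it.
By Theorem \ref{thm:circ} it underlies a Cayley network with
$F(2\pi)=T_z$, which can be chosen real if $p=2$. The Cartesian product
of these networks over all factors of $\Gamma$ attains the first bound.
For the second, we replace the factors of odd order by complete graphs,
for which $F(2\pi)=I$.
\end{dok}

\begin{cor}\label{cor:circ}
The maximal PQCD of a weighted circulant graph of order $n$ is
$\min(S_2(n),2)$ for real weights, and $\sum_p\min(S_p(n),2)$ for
complex weights.
\end{cor}

We now have the exact answer for every order.

\begin{thm}\label{thm:main}
Let $n\geq2$.
\begin{itemize}
\item[{\bf i)}] The maximal PQCD of a homogeneous network of order $n$
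is $\Omega(n)$.
\item[{\bf ii)}] The maximal PQCD of a real walk-regular network of
order $n$ is $S_2(n)$.
\end{itemize}
Both maxima are attained by Cayley networks on abelian groups. If
$n\in4\N$, the second is attained by an unweighted Cayley graph.
\end{thm}

\begin{dok}
The upper bounds are Theorems \ref{thm:complex} and \ref{thm:real}.
They are attained by Theorem \ref{thm:abelian}, applied to the product
of cyclic groups of prime order which has order $n$.

Let $n=2^sn'$ with $s\geq2$ and $n'$ odd. The cocktail-party graph on
$4n'$ vertices is the circulant graph with symbol
$\Z_{4n'}\setminus\{0,2n'\}$ (compare \cite{basic}). Its eigenvalue
$\lambda_\chi$ is $0$ if $\chi(2n')=-1$, and is $4n'-2$ or $-2$
otherwise. So $F(\pi/2)=-T_{2n'}$, which is PST at distance two. The
Cartesian product of this graph with $Q_{s-2}$ is a Cayley graph of
order $n$ having PST at distance $s$.
\end{dok}

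\subsection{Networks with more than one orbit}

As long as the evolution permutes all the qubits, each further orbit
adds at most two to the distance.

\begin{thm}\label{thm:orbits}
Let a real network of order $n$ with at most $r$ orbits have PST at
distance $\delta$ at time $\tau$. If $F(\tau)$ is monomial, then
$$
\delta\leq S_2(n)+2(r-1).
$$
Equality occurs for every $r\geq1$ and every value $S_2(n)\geq1$.
\end{thm}

\begin{dok}
The matrix $F(\tau)$ is symmetric, so its permutation $z$ has order
two. By Theorem \ref{thm:perm} some vertex $c$ satisfies
$\dist(c,zc)\leq S_2(n)$. Since $F(\tau)$ commutes with all symmetries,
this holds on the whole orbit $O$ of $c$. The distance to $O$ is
constant on each orbit, so a shortest path to $O$ meets no orbit twice.
Hence for every vertex $a$ we can choose $c\in O$ with
$\dist(a,c)\leq r-1$. As $z$ preserves distances,
$$
\dist(a,za)\leq2\,\dist(a,c)+\dist(c,zc)\leq2(r-1)+S_2(n).
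$$
For equality, take the Cartesian product of $Q_s$ and the path of
Theorem \ref{thm:chain} with $L=2r-2$.
\end{dok}

The hypothesis on $F(\tau)$, which is automatic for one orbit, cannot
be dropped for two. The idea is to lay many copies of an engineered
cycle around a ring, shifted against each other, and to mix them by a
Hadamard matrix at each position.

\begin{thm}\label{thm:two}
For every power of two $q\geq4$ there is a real network of order
$n=2(q^2-1)$ with two orbits which has PST at distance
$q>\sqrt{n/2}$.
\end{thm}

\begin{dok}
Put $N=q-1$. Let $\theta$ generate the multiplicative group of the
field $\F_q$, and let $\chi:\F_q\to\{1,-1\}$ be a nontrivial additive
character. The vertices are the symbols $u_x$ and the pairs $(x,y)$,
where $x\in\Z_{2N}$ and $y\in\F_q$. Their number is $2N(q+1)=n$. Define
$w_{x,0}=e_{u_x}$, $w_{x,q}=e_{u_{x+N}}$ and
$$
w_{x,j}=\frac1{\sqrt q}\sum_{y\in\F_q}\chi(\theta^xy)\,e_{(x+j,y)},
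\qquad1\leq j\leq N .
$$
The $N$ vectors of this form supported on $\{x'\}\times\F_q$ come from
the distinct elements $\theta^{x'-j}$. So the vectors $w_{x,j}$ with
$x\in\Z_{2N}$ and $0\leq j\leq N$ are orthonormal. Let
$c_j=\sqrt{j(q+1-j)}$ for $1<j<q$, let $c_1=c_q=\sqrt{q/2}$, and put
$$
A=\sum_{x\in\Z_{2N}}\sum_{j=1}^qc_j
\left(w_{x,j-1}w_{x,j}^T+w_{x,j}w_{x,j-1}^T\right).
$$
The neighbors of $u_x$ are all the pairs $(x,y)$ and $(x+1,y)$, so the
network is connected.

Consider the orthonormal vectors $v_0=e_{u_0}$, $v_q=e_{u_N}$ and
$v_j=(w_{0,j}+w_{N,q-j})/\sqrt2$ for $0<j<q$. Using $c_j=c_{q+1-j}$ we
find
$$
Av_j=\sqrt{j(q+1-j)}\,v_{j-1}+\sqrt{(j+1)(q-j)}\,v_{j+1},
\qquad0\leq j\leq q,
$$
where terms with coefficient zero are omitted. By Theorem
\ref{thm:chain} there is PST from $u_0$ to $u_N$ at time $\pi/2$. Also
$(A^q)_{u_Nu_0}\neq0$, so the distance is at most $q$. To bound it from
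below, place $(x,y)$ at the point $x$ and $u_x$ at the point $x+1/2$ of
a circle of length $2N$. An edge at a vertex $u_x$ spans length $1/2$,
and every other edge spans length $1$. A path from $u_0$ to $u_N$ must
cover length $N$, so it has at least $N+1=q$ edges.

The permutation $u_x\mapsto u_{x+1}$,
$(x,y)\mapsto(x+1,\theta^{-1}y)$ sends $w_{x,j}$ to $w_{x+1,j}$. For
$t\in\F_q$, the signed permutation
$$
e_{u_x}\mapsto\chi(\theta^xt)e_{u_x},\qquad e_{(x,y)}\mapsto e_{(x,y+t)}
$$
multiplies $w_{x,j}$ by $\chi(\theta^xt)$ for all $0\leq j\leq q$,
since $\theta^N=1$. All these maps commute with $A$. The group they
generate is transitive on the vertices $u_x$ and on the pairs $(x,y)$.
The network is not homogeneous, by Theorem \ref{thm:real}, so it has
exactly two orbits.
\end{dok}

\section{Conclusion}

In this paper we have found the maximal perfect quantum communication
distance of a vertex-transitive network of each order. By Theorem
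\ref{thm:main} it is governed by the factorization of $n$: every step
of distance costs a prime factor, and for real couplings a factor of
two. In particular, with real weights a Cayley graph on any group of
order not divisible by $8$ has PQCD at most two. The restriction
concerns exact transfer only. Cycles whose length $n$ is a power of two
transfer a state over distance $n/2$ with fidelity arbitrarily close to
one \cite{PB}.

Theorem \ref{thm:circ} lets us count the circulant graphs on $\Z_n$,
connected or not, which have PST for some real circulant weighting. Let
$\nu$ be the number of divisors of $n$ smaller than $n$. Exactly
$S_2(n)$ of these divisors $d$ have $n/d$ a power of two, so the number
of such symbols is
$$
2^{\nu}-2^{\nu-S_2(n)} .
$$
For even $n$ this is at least half of all the sets $D$. Real weights
therefore make PST common among integral circulant graphs, but by
Corollary \ref{cor:circ} they do not raise the bound of two found in
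\cite{basic}.

Two questions are left open. Theorem \ref{thm:edges} characterizes the
hypercube by its number of edges. We do not know whether it is also the
only vertex-transitive simple graph on $2^\delta$ vertices having PST
at distance $\delta$. Secondly, the networks of Theorem \ref{thm:two}
use negative couplings and symmetries that switch signs. It would be
interesting to decide whether $\delta=O(\log n)$ holds for simple
graphs with a bounded number of orbits.

\end{document}
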